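\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\lm}{\lambda}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\osc}{\operatorname{osc}}

\title{Global Stability and Steady-State Optimality of\\ Queue-Ratio Control in Many-Server Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markovian many-server networks with any number of customer classes and service pools, under nonpreemptive fixed-queue-ratio control. We give a condition on the service rates under which the fluid queues converge exponentially fast to a unique stationary value, and the queues in the system of scale $n$ stay within $O(\sqrt n)$ of that value in mean square, uniformly in time. The control then minimizes a quadratic cost up to $O(1/n)$ in fluid scale, without knowing the arrival rates. For class-dependent or pool-dependent service rates, the result holds on every compatibility graph, at every load, and for every rule routing arrivals to idle servers. For overloaded trees, we determine exactly which orderings of the service rates guarantee stability. For every other ordering, there are rates and parameters for which the stationary point is unstable and the mean square deviation of the queues is at least of order $n^2/\log n$. The proof uses a new Lyapunov function that applies directly to the stochastic system, so that no averaging principle is needed.
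\end{abstract}

\section{Introduction}\label{secIntro}

We study the long-run behavior of a many-server network under a \emph{fixed-queue-ratio} (FQR) control. Each customer class has an index, which is an affine function of its queue length, and a server who becomes free turns to the compatible class with the largest index. Service is never interrupted. The control needs no estimate of the arrival rates, which makes it a natural response to an unexpected overload. Our question is whether it brings the network to the intended operating point and keeps it there.

Perry and Whitt proposed such a control for the X model, which has two classes and two pools. In \cite{PW09} they showed that it can be tuned so that its fluid stationary point minimizes a quadratic holding cost. In \cite{PW11} they analyzed the \emph{ordinary differential equation} (ODE) for the transient behavior, which involves a stochastic \emph{averaging principle} (AP). In \cite{PW13,PW14} they established the fluid and diffusion limits. The arXiv version of \cite{PW11} closes by asking for analogous results with more classes and pools, and with more general changes in the arrival rates. We address the long-run part of that question.

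For general networks, Gurvich and Whitt \cite{GW09} analyzed queue-ratio controls over finite time intervals in the Halfin--Whitt regime. Stolyar and Yudovina \cite{SY13} discovered that the long run is different: the longest-queue freest-server rule can be unstable, even on a tree. For trees without abandonment, they proved global fluid stability and diffusion-scale tightness when the service rates depend only on the pool. When the rates depend only on the class, they obtained local stability. Steady-state bounds in the Halfin--Whitt regime are also known for a single pool \cite{GS12} and for the N model under priorities \cite{S15}. Hmedi, Arapostathis and Pang \cite{HAP} obtained such bounds for trees having class-dependent rates or a single non-leaf pool, under policies that may preempt service and that minimize the total idleness at all times. In overload, optimal index rules are known for a single pool \cite{AGS10,LSZZ20}, while networks have been controlled through virtual queues \cite{ST11}. We know of no earlier global stability theorem for nonpreemptive queue-ratio control of a general network with class-dependent rates.

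We make three contributions. First, under a condition on the service rates, we prove one inequality that covers both the fluid model and the system of every scale $n$ (Theorem \ref{thMain}). It gives global exponential stability, steady-state fluctuations of order $\sqrt n$, and robustness to time-varying arrival rates. It also shows that FQR is optimal up to $O(1/n)$ (Corollary \ref{corOpt}). The condition holds for class-dependent and for pool-dependent rates on every graph, with no assumption on the load and no resource pooling assumption. Second, for overloaded trees, we characterize the orderings of the service rates that guarantee stability (Theorem \ref{thTree}). Third, for class-dependent rates without abandonment, we obtain Halfin--Whitt tightness on every graph (Theorem \ref{thNoAb}).

The proof combines ideas from several sources. We view the servers as players who choose a best response after each service completion. That suggests the gap function for best-response dynamics \cite{HS09} and the passivity approach to population games \cite{FS13}; see \cite{KM21} for strategy-dependent revision rates under other protocols. We apply filters that make the service times appear to depend only on the class. These act as multipliers in the sense of Zames and Falb \cite{ZF68}, and related operators on trees appear in Atar \cite{A05}. Finally, we smooth the Lyapunov function by a Moreau envelope, as is done in stochastic optimization \cite{DD19}. A term in the envelope involving the idle servers lets us treat all loads and all routing rules together.

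\textbf{The remaining sections are arranged as follows.} In \S\ref{secModel} we define the model, and in \S\ref{secRates} we introduce the conditions on the service rates. In \S\ref{secMain} we state the main results. In \S\ref{secLyap} we construct the Lyapunov function. We apply it in \S\ref{secExpo} to networks with abandonment, and in \S\ref{secNoAb} to networks without. In \S\ref{secUnstable} we establish instability and classify the trees. In \S\ref{secCon} we say what remains open.

\section{Preliminaries}\label{secModel}

\subsection{The Queueing Model}

There are finitely many classes $i$ and pools $j$. We write $i\sim j$ if pool $j$ can serve class $i$, and we assume that this compatibility graph has no isolated vertex. Sums over $(i,j)$ range over its edges, and a dot denotes summation over an index, as in $z_{i\cdot}\equiv\sum_j z_{ij}$.

In the system of scale $n$, pool $j$ has $nm_j\ge1$ servers. Class-$i$ customers arrive in a Poisson process of intensity $n\lm_i(t)$. They abandon the queue at rate $\theta_i>0$ each, and they are served in pool $j$ at rate $\mu_{ij}>0$. The service and patience times are exponential, and all primitives are independent. We fix a reference vector $\lm\ge0$ of arrival rates and put $\tl(t)\equiv\lm(t)-\lm$. The main case is $\tl\equiv0$. All of $m_j$, $\lm_i$ and $\lm_i(t)$ are bounded by a constant $\Lambda$, and they may depend on $n$.

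Let $nq_i$ be the class-$i$ queue length and $nz_{ij}$ the number of class-$i$ customers in pool $j$. The state is $x\equiv(q,z)$, and $x(0)$ is deterministic. The scaled idleness and the scaled completion rate of pool $j$ are
\[
\iota_j\equiv m_j-z_{\cdot j}\quad\text{and}\quad S_j\equiv\sum_i\mu_{ij}z_{ij}.
\]

\subsection{The FQR Control}

The control is specified by ratio parameters $r_i>0$ and shifting constants $\kappa_{ij}\ge0$. The \emph{index} of class $i$ at pool $j$ is $r_iq_i-\kappa_{ij}$. A server who completes a service takes a customer from a compatible class with the largest index if that index is positive, and otherwise becomes idle. An arriving customer joins its queue. If its index is then positive at a compatible pool with an idle server, one customer of that class enters service at such a pool. Ties, and the choice among such pools, are resolved by \emph{any} nonanticipating rule. When $\kappa\equiv0$, no server idles while a compatible customer waits. We do not impose the one-way sharing rule of \cite{PW09}.

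For a real vector $a$ indexed by the classes, define the \emph{levels} and \emph{gaps}
\begin{equation}\label{hg}
h_j(a)\equiv\max_{i\sim j}\,(r_ia_i-\kappa_{ij})^+,\qquad g_{ij}(a)\equiv h_j(a)-r_ia_i+\kappa_{ij}\ge0 .
\end{equation}
A state is \emph{admissible} if $q,z,\iota\ge0$ and $h_j(q)\iota_j=0$ for all $j$. The control preserves admissibility, and we assume that $x(0)$ is admissible.

For an adapted process $Y$, we write $\D Y\le G$ if $Y(t)-\int_0^tG\,ds$ is a supermartingale, and $\D Y=G$ if it is a martingale. All processes below have finite moments on bounded intervals. Let $nU_{ij}(t)$ count the class-$i$ admissions to pool $j$, and let $u_{ij}\equiv\D U_{ij}$ be their scaled intensity. Then
\begin{equation}\label{dyn}
\D q_i=\lm_i(t)-\theta_iq_i-u_{i\cdot},\qquad \D z_{ij}=u_{ij}-\mu_{ij}z_{ij},\qquad \D\iota_j=S_j-u_{\cdot j}.
\end{equation}
We use only the following properties of the control:
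\begin{equation}\label{comp}
\begin{gathered}
h_j(q)\,\iota_j=0,\qquad h_j(q)(S_j-u_{\cdot j})=0,\qquad 0\le u_{ij}\le S_j+\Lambda,\\
u_{ij}>0\ \text{ implies }\ g_{ij}(q)\le r_i/n .
\end{gathered}
\end{equation}
For the last one, note that $g_{ij}(q)=0$ just before an admission at a service completion. Just before an admission at an arrival, $h_j(q)=0$ and $r_i(q_i+1/n)>\kappa_{ij}$.

\subsection{The Fluid Model and Its Stationary Points}

A \emph{fluid solution} is a locally Lipschitz function $x$ with admissible values for which, with some measurable $u$, the relations \eqref{dyn} and \eqref{comp} hold almost everywhere with $\D=d/dt$ and $1/n=0$. The functions $h$ and $g$ are continuous and $u$ is bounded. Hence the usual compactness argument shows that, when the parameters and initial states converge, the scaled processes are tight and every limit is almost surely a fluid solution. In particular, a fluid solution exists from each admissible state. We include all fluid solutions in our statements as the case $n=\infty$. We do not need them to be unique, so the particular flows $u$ selected by an AP play no role.

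\begin{definition}[stationary point]
An admissible state $x^*$ is a stationary point if, with $u^*_{ij}\equiv\mu_{ij}z^*_{ij}$, $h^*_j\equiv h_j(q^*)$ and $g^*_{ij}\equiv g_{ij}(q^*)$, we have $\lm_i=\theta_iq_i^*+u^*_{i\cdot}$ and $g^*_{ij}z^*_{ij}=0$ for all $i\sim j$.
\end{definition}

\begin{lemma}[existence and uniqueness]\label{lmStat}
Suppose that $\gamma_i\mu_{ij}=\eta_j$ on all edges, for some positive numbers $\gamma_i$ and $\eta_j$. Then a stationary point exists, and $q^*$ is unique.
\end{lemma}

\begin{proof}
On the polytope $\{z\ge0:z_{\cdot j}\le m_j\}$, put $q_i(z)\equiv(\lm_i-\sum_j\mu_{ij}z_{ij})/\theta_i$ and
\[
f(z)\equiv\tfrac12\sum_i\gamma_ir_i\theta_iq_i(z)^2+\sum_{i,j}\gamma_i\kappa_{ij}\mu_{ij}z_{ij}.
\]
The function $f$ is convex, with $\partial f/\partial z_{ij}=-\eta_j(r_iq_i(z)-\kappa_{ij})$. Hence $z$ minimizes $f$ if and only if $g_{ij}(q(z))z_{ij}=0$ and $h_j(q(z))\iota_j=0$ for all $i\sim j$. These conditions force $q(z)\ge0$, since a class with $q_i(z)<0$ would have $z_{i\cdot}=0$. So the minimizers correspond to the stationary points. Expanding about a minimizer gives
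\begin{equation}\label{expand}
f(z)-f(z^*)=\tfrac12\sum_i\gamma_ir_i\theta_i(q_i(z)-q_i^*)^2+\sum_{i,j}\eta_jg^*_{ij}z_{ij}+\sum_j\eta_jh_j^*\iota_j,
\end{equation}
which shows that $q^*$ is unique.
\end{proof}

The hypothesis of Lemma \ref{lmStat} always holds on a tree.

\section{Conditions on the Service Rates}\label{secRates}

\subsection{Reducible Networks}

Let $\cC$ be the set of functions $H(t)=p\tr e^{At}b$, $t\ge0$, where all eigenvalues of the real matrix $A$ have negative real parts, and
\begin{equation}\label{classC}
H''\ge-\rho H'\ge0\quad\text{for some }\rho>0 .
\end{equation}
Integrating gives $-H'\ge\rho H\ge0$. Every nonnegative combination of decaying exponentials is in $\cC$.

\begin{definition}[reducible network]
The network is \emph{reducible} if there are functions $H_i\in\cC$ with $H_i(0)=1$ such that
\begin{equation}\label{red}
K_j\equiv H_i'+\mu_{ij}H_i\quad\text{is the same function for all classes }i\sim j .
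\end{equation}
Given such functions, pool $j$ is \emph{regular} if $K_j\in\cC$.
\end{definition}

We will see that a reducible network behaves as if the class-$i$ service time had the tail function $H_i$ in every pool. Integrating \eqref{red} shows that Lemma \ref{lmStat} applies, with
\[
\gamma_i\equiv\int_0^\infty H_i(t)\,dt\quad\text{and}\quad\eta_j\equiv1+\int_0^\infty K_j(t)\,dt .
\]

\subsection{Layered Networks}

The next condition depends only on how the service rates are ordered. Let $\mu^{(1)}<\dots<\mu^{(N)}$ be their distinct values.

\begin{definition}[layered network]
The network is \emph{layered} if, for each $k<N$, there are labels $\alpha_i^k\in\{0,1\}$ and $\beta_j^k\in\{-1,0,1\}$ such that
\begin{equation}\label{layer}
1\{\mu_{ij}>\mu^{(k)}\}=\alpha_i^k+\beta_j^k\quad\text{for all }i\sim j .
\end{equation}
\end{definition}

\begin{lemma}\label{lmLayer}
A layered network is reducible, with functions $H_i$ for which pool $j$ is regular whenever $\beta_j^k\ge0$ for all $k$.
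\end{lemma}

\begin{proof}
Define $H_i$ by its Laplace transform
\[
\hat H_i(s)\equiv\frac1{s+\mu^{(1)}}\prod_{k<N}\left(\frac{s+\mu^{(k)}}{s+\mu^{(k+1)}}\right)^{\alpha_i^k}.
\]
After cancellation, the poles and zeros are simple and alternate along the negative axis, beginning and ending with a pole. Hence all residues are positive, and they sum to $1$. Thus $H_i\in\cC$ and $H_i(0)=1$. By \eqref{layer}, the transform of $H_i'+\mu_{ij}H_i$ is
\[
(s+\mu_{ij})\hat H_i(s)-1=\prod_{k<N}\left(\frac{s+\mu^{(k+1)}}{s+\mu^{(k)}}\right)^{\beta_j^k}-1,
\]
which does not depend on $i$. If all $\beta_j^k\ge0$, the poles and zeros of this product alternate, with a pole nearest the origin. Its residues are then positive, so that $K_j\in\cC$.
\end{proof}

The following networks are layered.
\begin{enumerate}
\item[(a)] Class-dependent rates, $\mu_{ij}=\mu_i$, on any graph. Take $\beta\equiv0$. All pools are regular.
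\item[(b)] Pool-dependent rates, $\mu_{ij}=\mu_j$, on any graph. Take $\alpha\equiv0$. All pools are regular.
\item[(c)] One flexible pool $0$, serving all classes, together with any number of pools serving a single class, with arbitrary rates. Take $\alpha_i^k=1\{\mu_{i0}>\mu^{(k)}\}$. Pool $0$ is regular, and so is a dedicated pool $j$ of class $i$ if $\mu_{ij}\ge\mu_{i0}$.
\end{enumerate}
Reducibility is strictly weaker than being layered; see Remark \ref{rmChain}.

\subsection{Saturated Pools}

Pools that are not regular will be required to be overloaded. Let $\bar\mu_j\equiv\max_{i\sim j}\mu_{ij}$, and let $x^0$ be a stationary point of the network in which each $\mu_{ij}$ is replaced by $\bar\mu_j$. By Lemma \ref{lmStat}, $q^0$ is well defined. We call pool $j$ \emph{saturated} if $h_j^0\equiv h_j(q^0)>0$. That is, the pool would remain overloaded even if all servers always worked at their fastest rates.

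\medskip\noindent{\sc Assumption A.} \emph{The network is reducible, and every pool is regular or saturated.}
\medskip

In examples (a) and (b), Assumption A holds for all arrival rates and staffing levels.

\section{The Main Results}\label{secMain}

\begin{theorem}[global stability, uniformly in the scale]\label{thMain}
Under Assumption A, there are constants $c,C>0$ such that, for every $n\le\infty$, every initial state, every stationary point $x^*$ and all $t\ge0$,
\begin{equation}\label{main}
E|q(t)-q^*|^2\le C\Delta(t),\qquad
\Delta(t)\equiv e^{-ct}|x(0)-x^*|^2+\int_0^te^{-c(t-s)}|\tl(s)|^2\,ds+\frac1n .
\end{equation}
If $\tl\equiv0$, then also
\begin{equation}\label{main2}
\limsup_{t\to\infty}E\Big[\sum_{i,j}g^*_{ij}z_{ij}(t)+\sum_jh_j^*\iota_j(t)\Big]\le\frac Cn .
\end{equation}
The constants depend only on the graph, $\mu$, $\theta$, $r$, $\Lambda$, the functions $H_i$, and a positive lower bound on $h_j^0$ for the pools that are not regular.
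\end{theorem}

Thus the unscaled steady-state queues are within $O(\sqrt n)$ of $nq^*$. By \eqref{main2}, the mean number of servers doing an activity with $g^*_{ij}>0$, or idling in a pool with $h^*_j>0$, remains bounded as $n\to\infty$. When all pools are regular, the constants are uniform over underloaded, critically loaded and overloaded systems. We may then take $\lm=\lm(t)$ in \eqref{main}, and conclude that the queues track the stationary point for the current arrival rates, whatever overloads came before.

Since the routing of arrivals is arbitrary, $z(t)$ need not converge in general. It does in the following case. Call an edge \emph{tight} if $g^*_{ij}=0$.

\begin{corollary}[stability of the full state]\label{corState}
If, in addition to Assumption A, $h_j^*>0$ for all $j$ and the tight edges form a forest, then $E|x(t)-x^*|^2\le C\Delta(t)$, where $C$ now depends also on $x^*$.
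\end{corollary}

\begin{remark}[the X model]
Consider a solution of the ODE of \cite{PW11} in the state space used there, in which pool $1$ is full and serves only class $1$. It is a fluid solution for the single pool $2$, with arrival rates $\lm_1-\mu_{11}m_1$ and $\lm_2$, and indices $q_1-\kappa$ and $rq_2$. A single pool has class-dependent rates, so \eqref{main} applies. Moreover, $Y\equiv q_1-q_1^*+z_{12}-z_{12}^*$ satisfies $\dot Y=-\mu_{12}Y+(\mu_{12}-\theta_1)(q_1-q_1^*)$. Hence that ODE is globally exponentially stable for all service rates. This conclusion is stated in \S\S8.3 and 9 of the arXiv version of \cite{PW11}. However, the Lyapunov functions used there are linear in the centered state, so they are not positive definite. Our proof is independent of that argument.
\end{remark}

Next let $\tl\equiv0$, and charge the cost rate $\sum_i\mathsf c_iq_i^2+\sum_{i,j}\mathsf c_{ij}\mu_{ij}z_{ij}$, where $\mathsf c_i>0$, and $\mathsf c_{ij}\ge0$ is a cost per service. Let $J^n(\pi)$ be the upper limit of the expected time-average cost under a policy $\pi$.

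\begin{corollary}[optimality]\label{corOpt}
Let $r_i=2\mathsf c_i/(\gamma_i\theta_i)$ and $\kappa_{ij}=\mathsf c_{ij}/\gamma_i$, which do not involve the arrival rates. Under Assumption A,
\[
J^n(\mathrm{FQR})\le\inf_\pi J^n(\pi)+C/n ,
\]
where the infimum is over all nonanticipating policies, including those that preempt service and know $\lm$.
\end{corollary}

For overloaded trees, the layering condition cannot be replaced by any weaker condition on the order of the rates. Say that two sets of rates are \emph{order equivalent} if one is a strictly increasing function of the other.

\begin{theorem}[classification of trees]\label{thTree}
Let the graph be a tree and let $\tl\equiv0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The network is layered.
\item[(ii)] For all order-equivalent rates, and all $\lm,m,\theta,r,\kappa$ for which every pool is saturated, the fluid model has a globally exponentially stable stationary point.
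\item[(iii)] For all such rates and parameters, $\limsup_{t\to\infty}E|q(t)-q^*|^2=O(1/n)$.
\end{enumerate}
If (i) fails, there are such rates and parameters for which the stationary point is unstable, and $\limsup_{t\to\infty}E|q(t)-q^*|^2\ge c/\log n$ for some $c>0$ and all large $n$.
\end{theorem}

Our last result dispenses with abandonment.

\begin{theorem}[no abandonment]\label{thNoAb}
On any graph, let $\mu_{ij}=\mu_i$, $\theta\equiv0$, $\kappa\equiv0$ and $\tl\equiv0$. Suppose that some $z^*\ge0$ satisfies $\mu_iz^*_{i\cdot}=\lm_i$ and $m_j-z^*_{\cdot j}\ge\ep>0$ for all $i$ and $j$. Then
\[
\limsup_{T\to\infty}\frac1T\int_0^TE|q|\,dt\le C\Big(\frac1{\sqrt n}+\frac1{n\ep}\Big),\qquad
\limsup_{T\to\infty}\frac1T\int_0^TE\Big(z_{i\cdot}-\frac{\lm_i}{\mu_i}\Big)^2dt\le\frac Cn,
\]
where $C$ depends only on the graph, $\mu$, $r$ and $\Lambda$.
\end{theorem}

Suppose that ties and routing are decided by a Markov rule. Since every state leads to the empty state, there is then a unique stationary distribution, and it satisfies the same bounds. Taking $\ep$ of order $n^{-1/2}$ gives tightness of the diffusion-scaled queue lengths and class populations in the Halfin--Whitt regime.

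In the proofs, $c$ and $C$ denote positive constants that may change from line to line.

\section{The Lyapunov Function}\label{secLyap}

\subsection{A Heuristic View}

Consider a fluid solution with class-dependent rates, constant arrival rates and full pools. Since $g_{ij}\ge0$ vanishes when $u_{ij}>0$, we have $u_{ij}g_{ij}=u_{ij}\dot g_{ij}=0$ almost everywhere. Hence
\[
\frac d{dt}\sum_{i,j}\mu_iz_{ij}g_{ij}=-\sum_{i,j}\mu_i^2z_{ij}g_{ij}+\sum_ir_i\dot q_i\dot z_{i\cdot}.
\]
The net input rate $y_i\equiv\dot q_i+\dot z_{i\cdot}=\lm_i-\theta_iq_i-\mu_iz_{i\cdot}$ satisfies
\[
y_i\dot y_i=-\theta_i\dot q_i^2-\mu_i\dot z_{i\cdot}^2-(\theta_i+\mu_i)\dot q_i\dot z_{i\cdot}.
\]
So adding $\sum_ir_iy_i^2/(2\theta_i+2\mu_i)$ to the first function cancels the only term of indefinite sign.

This function is not suitable for the stochastic system. It has kinks where two indices are equal, and the control keeps the process at those kinks. We therefore evaluate it at a nearby vector $a$ instead of at $q$, and penalize the distance from $a$ to $q$.

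\subsection{The Drift Inequality}

We isolate the properties that are needed, so that we can use them twice. In this section $\theta_i=0$ is allowed, and $q^*$ is any fixed vector. Suppose that we have nonnegative processes $F_{ij}$ and $R_j$ and vector processes $w_i$. They are locally Lipschitz between events (arrivals, abandonments and service completions), and they jump by $O(1/n)$ at events. Given constant matrices $A_i$ and vectors $B_i,b_i,p_i$, put
\[
y_i(a)\equiv A_iw_i-B_i(a_i-q_i^*).
\]
We assume the following, for some processes $F^\circ_{ij},R^\circ_j,\ep'_j$ and constants $C_0,k_j\ge0$ and $c_0>0$.
\begin{enumerate}
\item[(H1)] $\D F_{ij}\le C_0u_{ij}-F^\circ_{ij}$ and $\D R_j\le C_0\iota_j-R_j^\circ$.
\item[(H2)] $F_{\cdot j}+R_j=S_j+k_j\iota_j+\ep_j'$.
\item[(H3)] $\D w_i=y_i(q)+b_i\tl_i$ and $\lm_i-\theta_iq_i-F_{i\cdot}=p_i\tr y_i(q)$.
\item[(H4)] There are symmetric positive definite matrices $P_i$ such that, for all vectors $y$ and scalars $\vartheta$,
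\[
2y\tr P_i(A_iy-B_i\vartheta)+\vartheta(p_i\tr y-\vartheta)\le-c_0(|y|^2+\vartheta^2).
\]
\end{enumerate}
For a constant $L\ge1$, define
\begin{equation}\label{Phi}
\Phi(a)\equiv\sum_{i,j}F_{ij}g_{ij}(a)+\sum_j(R_j+L\iota_j)h_j(a)+\sum_ir_i\Big[y_i(a)\tr P_iy_i(a)+\frac L2(q_i-a_i)^2\Big].
\end{equation}
This is a nonnegative and strongly convex function of the unconstrained real vector $a$. Our Lyapunov function is
\[
V\equiv\min_a\Phi(a).
\]
From now on $a$ denotes the minimizer, $y_i\equiv y_i(a)$ and $d_i\equiv L(q_i-a_i)$.

\begin{theorem}[drift inequality]\label{thDrift}
Under (H1)--(H4), there is a choice of $L$, independent of $n$, for which
\begin{equation}\label{drift}
\begin{split}
\D V\le{}&-\sum_{i,j}F^\circ_{ij}g_{ij}(a)-\sum_j(R_j^\circ+\iota_j)h_j(a)-c(|y|^2+|d|^2)\\
&+C\Big(|\ep'|^2+|\tl|^2+\frac{1+\sum_i\theta_iq_i}n\Big).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
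\emph{Step 1: freezing the minimizer.} Let $X\equiv(F,R,\iota,w,q)$ and write $\Phi(a;X)$ for \eqref{Phi}. The function $V$ is locally Lipschitz in $X$. If $a$ is the minimizer at $X$, then $V(X')\le\Phi(a;X')$ for all $X'$, with equality at $X'=X$. This comparison applies both to the jumps and to the derivative between jumps. So the drift of $V$ is at most the drift of $\Phi$ with $a$ held at its current value.

Now $\Phi$ is quadratic in $X$, with second derivatives that do not depend on $a$. Events occur at total rate at most $Cn(1+\sum_i\theta_iq_i)$. Hence the second-order terms contribute at most $C(1+\sum_i\theta_iq_i)/n$. By (H1) and \eqref{dyn}, the first-order terms are at most $D_1+D_2$, where
\begin{align*}
D_1&\equiv\sum_{i,j}(C_0u_{ij}-F^\circ_{ij})g_{ij}(a)+\sum_j\big(C_0\iota_j-R_j^\circ+L(S_j-u_{\cdot j})\big)h_j(a),\\
D_2&\equiv\sum_ir_i\big[2y_i\tr P_iA_i\,\D w_i+d_i\,\D q_i\big].
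\end{align*}

\emph{Step 2: the optimality conditions.} When $g$ is expressed through \eqref{hg}, the coefficient of $h_j(a)$ in $\Phi$ is $F_{\cdot j}+R_j+L\iota_j\ge0$. The subdifferential of a maximum is the convex hull of the active gradients. So there are $v_{ij}\ge0$ and $\sigma_j\ge0$, with $v_{ij}g_{ij}(a)=0$ and $\sigma_jh_j(a)=0$, such that
\begin{align}
v_{\cdot j}+\sigma_j&=F_{\cdot j}+R_j+L\iota_j=S_j+(L+k_j)\iota_j+\ep_j',\label{foc1}\\
d_i&=v_{i\cdot}-F_{i\cdot}-2y_i\tr P_iB_i .\label{foc2}
\end{align}
The second equality in \eqref{foc1} is (H2). Put $\vartheta_i\equiv F_{i\cdot}+p_i\tr y_i-v_{i\cdot}$. Then \eqref{foc2} reads $d_i=p_i\tr y_i-\vartheta_i-2y_i\tr P_iB_i$. Hence $|d_i|\le C(|y_i|+|\vartheta_i|)$, and (H4) gives
\begin{equation}\label{diss}
\sum_ir_i\big[2y_i\tr P_iA_iy_i+d_i\vartheta_i\big]\le-c_1(|y|^2+|d|^2),
\end{equation}
where $c_1>0$ does not depend on $L$. Since $y_i(q)=y_i-B_id_i/L$, (H3) and \eqref{dyn} give
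\[
\D w_i=y_i-B_id_i/L+b_i\tl_i,\qquad
\D q_i=\vartheta_i+(v_{i\cdot}-u_{i\cdot})-p_i\tr B_id_i/L+\tl_i .
\]
Therefore, with $C_1$ independent of $L$,
\begin{equation}\label{D2}
D_2\le-c_1(|y|^2+|d|^2)+\sum_ir_id_i(v_{i\cdot}-u_{i\cdot})+C_1(|y|+|d|)\big(|d|/L+|\tl|\big).
\end{equation}

\emph{Step 3: comparing the flows $u$ and $v$.} By \eqref{hg}, on every edge,
\[
r_id_i/L=\big(h_j(q)-h_j(a)\big)+\big(g_{ij}(a)-g_{ij}(q)\big).
\]
Since $v_{ij}g_{ij}(a)=0$, \eqref{comp} gives
\[
\big(g_{ij}(a)-g_{ij}(q)\big)(v_{ij}-u_{ij})\le-g_{ij}(a)u_{ij}+C/n .
\]
By \eqref{foc1}, $v_{\cdot j}-u_{\cdot j}=(S_j-u_{\cdot j})+(L+k_j)\iota_j-\sigma_j+\ep_j'$. The first two terms vanish when multiplied by $h_j(q)$, and $\sigma_j$ vanishes when multiplied by $h_j(a)$. Hence
\[
\big(h_j(q)-h_j(a)\big)(v_{\cdot j}-u_{\cdot j})\le-h_j(a)(S_j-u_{\cdot j})-Lh_j(a)\iota_j+\big(h_j(q)-h_j(a)\big)\ep_j' .
\]
We sum these bounds and use $L|h_j(q)-h_j(a)|\le C|d|$, obtaining
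\begin{equation}\label{mono}
\begin{split}
\sum_ir_id_i(v_{i\cdot}-u_{i\cdot})\le{}&-L\sum_{i,j}g_{ij}(a)u_{ij}-L\sum_jh_j(a)(S_j-u_{\cdot j})\\
&-L^2\sum_jh_j(a)\iota_j+C|d||\ep'|+CL/n .
\end{split}
\end{equation}

Now insert \eqref{mono} into \eqref{D2} and add $D_1$. The terms containing $S_j-u_{\cdot j}$ cancel. Choose $L\ge C_0+1$ so large that $2C_1/L\le c_1/2$. The terms containing $u_{ij}$ then have a nonpositive sum, and the coefficient of $h_j(a)\iota_j$ is at most $-1$. Young's inequality absorbs the remaining cross terms and yields \eqref{drift}.
\end{proof}

\section{Exponential Stability}\label{secExpo}

This section proves Theorem \ref{thMain} and its corollaries. Call a process $\psi$ \emph{small} if $E|\psi(t)|^2\le C\Delta(t)$ for some $c,C>0$, with $\Delta$ as in \eqref{main}. Smallness is preserved under sums and under convolution with exponentially decaying kernels. Since $\D q_i\le\Lambda-\theta_iq_i$, we have $(1+E|q(t)|)/n\le C\Delta(t)$. Hence $\int_0^t\varphi(t-s)\,dM(s)$ is small whenever $\varphi$ decays exponentially and $M$ is a compensated count of events, divided by $n$. Moreover, if $W\ge0$ and $\psi$ is small, then Gronwall's inequality shows that
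\begin{equation}\label{gron}
W(0)\le C|x(0)-x^*|^2\quad\text{and}\quad\D W\le-cW+C\Big(|\psi|^2+|\tl|^2+\frac{1+|q|}n\Big)
\end{equation}
together imply $EW(t)\le C\Delta(t)$. We also note that every admissible state satisfies
\begin{equation}\label{init}
h_j^*\iota_j\le\big(h_j^*-h_j(q)\big)(\iota_j-\iota_j^*)\le C|x-x^*|^2 .
\end{equation}

\subsection{Idleness in Saturated Pools}

\begin{lemma}\label{lmSat}
If pool $j$ is saturated, then $h_j^*\ge h_j^0$, $\iota_j^*=0$, and $\iota_j$ is small.
\end{lemma}

\begin{proof}
Let $e_i\equiv(q_i^0-q_i)^+$, $\bar e_j\equiv(h_j^0-h_j(q))^+$ and $u^0_{ij}\equiv\bar\mu_jz^0_{ij}$, and put
\[
W\equiv\tfrac12\sum_ir_ie_i^2+\sum_jh_j^0\iota_j .
\]
Since $\lm_i=\theta_iq_i^0+u^0_{i\cdot}$,
\[
\D W\le-\sum_ir_i\theta_ie_i^2+\sum_{i,j}r_ie_i(u_{ij}-u^0_{ij})+\sum_jh_j^0(S_j-u_{\cdot j})+C|e||\tl|+C\,\frac{1+|q|}n .
\]
By \eqref{hg}, $r_ie_i\le\bar e_j+g_{ij}(q)$ on every edge, and $r_ie_i\ge\bar e_j$ when $u^0_{ij}>0$. If $\bar e_j>0$, then $h_j^0>0$, so that $u^0_{\cdot j}=\bar\mu_jm_j\ge S_j+\bar\mu_j\iota_j$. Using \eqref{comp}, we bound the second sum by
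\[
\sum_j\bar e_j(u_{\cdot j}-S_j-\bar\mu_j\iota_j)+\frac Cn=\sum_jh_j^0(u_{\cdot j}-S_j-\bar\mu_j\iota_j)+\frac Cn .
\]
Hence $\D W\le-cW+C|\tl|^2+C(1+|q|)/n$.

Applied to the constant fluid solution $x^*$, with $\tl\equiv0$, this inequality shows that $W$ vanishes at $x^*$. So $q^*\ge q^0$, which gives the first two claims. With \eqref{init}, it also gives $W(0)\le C|x(0)-x^*|^2$. Thus \eqref{gron} holds, and the last claim follows from $\iota_j^2\le m_jW/h_j^0$.
\end{proof}

\subsection{Verifying the Hypotheses}

We extend the processes to negative times by setting $x(s)\equiv x^*$ and $dU_{ij}(s)\equiv u^*_{ij}\,ds$ for $s<0$. We write $(\varphi*\psi)(t)\equiv\int_{-\infty}^t\varphi(t-s)\psi(s)\,ds$, and similarly $\varphi*dU_{ij}$. Let $\bar K_j\equiv K_j$ if pool $j$ is regular, and $\bar K_j\equiv0$ otherwise. Choose one $\rho$ in \eqref{classC} for all the $H_i$ and $\bar K_j$. Define the nonnegative processes
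\[
\hat z_{ij}\equiv H_i*dU_{ij},\qquad F_{ij}\equiv(-H_i')*dU_{ij},\qquad
\hat\iota_j\equiv\iota_j+\bar K_j*\iota_j,\qquad R_j\equiv(-\bar K_j')*\iota_j .
\]
Thus $\hat z_{ij}$ and $F_{ij}$ are the occupancy and the completion rate that the actual admissions would produce with the tail function $H_i$. By \eqref{classC},
\begin{equation}\label{dom}
\rho\hat z_{ij}\le F_{ij}\quad\text{and}\quad\rho\hat\iota_j\le\rho\iota_j+R_j .
\end{equation}
Also by \eqref{classC}, (H1) holds with $F^\circ\equiv\rho F$ and $R^\circ\equiv\rho R$.

\begin{lemma}\label{lmPool}
There are small processes $\ep_j$ and $\ep_j'$ such that
\begin{equation}\label{pool}
\hat z_{\cdot j}+\hat\iota_j=\eta_jm_j+\ep_j\quad\text{and}\quad F_{\cdot j}+R_j=S_j+\bar K_j(0)\iota_j+\ep_j' .
\end{equation}
In particular, (H2) holds.
\end{lemma}

\begin{proof}
For $t>0$ we have $dU_{ij}=dz_{ij}+\mu_{ij}z_{ij}\,dt+dM_{ij}$, where $M_{ij}$ is the martingale of the service completions. For $\varphi=H_i$ or $\varphi=-H_i'$, integration by parts gives
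\[
\varphi*dU_{ij}=\varphi(0)z_{ij}+(\varphi'+\mu_{ij}\varphi)*z_{ij}-\varphi(t)\big(z_{ij}(0)-z^*_{ij}\big)+\int_0^t\varphi(t-s)\,dM_{ij}(s).
\]
The last two terms are small. By \eqref{red}, up to small terms,
\[
\hat z_{ij}=z_{ij}+K_j*z_{ij}\quad\text{and}\quad F_{ij}=\big(\mu_{ij}-K_j(0)\big)z_{ij}-K_j'*z_{ij}.
\]
Summing over $i$ and using $z_{\cdot j}=m_j-\iota_j$ gives \eqref{pool} with $K_j$ in place of $\bar K_j$. If pool $j$ is not regular, the terms involving $\iota_j$ are small by Lemma \ref{lmSat}, so we may replace $K_j$ by $0$ in them.
\end{proof}

We now verify (H3). Write $H_i(t)=p_i\tr e^{A_it}b_i$, so that $p_i\tr b_i=1$ and $p_i\tr A_i^{-1}b_i=-\gamma_i$. Put
\[
\zeta_i(t)\equiv\int_{-\infty}^te^{A_i(t-s)}b_i\,\big(dU_{i\cdot}(s)-u^*_{i\cdot}\,ds\big),\qquad
w_i\equiv\zeta_i+b_i(q_i-q_i^*),\qquad B_i\equiv(A_i+\theta_iI)b_i .
\]
Then $y_i(q)=A_i\zeta_i-\theta_ib_i(q_i-q_i^*)$. We also have $\D\zeta_i=A_i\zeta_i+b_i(u_{i\cdot}-u^*_{i\cdot})$ and $F_{i\cdot}=u^*_{i\cdot}-p_i\tr A_i\zeta_i$. Together with \eqref{dyn} and $\lm_i=\theta_iq_i^*+u^*_{i\cdot}$, these relations give (H3). For later use, note that
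\begin{equation}\label{class}
\hat z_{i\cdot}-\gamma_iu^*_{i\cdot}=p_i\tr\zeta_i=p_i\tr A_i^{-1}y_i(q)-\gamma_i\theta_i(q_i-q_i^*).
\end{equation}

For (H4) we use the strict form of the Kalman--Yakubovich--Popov lemma, which needs no controllability assumption; see Theorem 1 of \cite{R96}. Let $A$ be a real matrix with no eigenvalue on the imaginary axis, and let $\mathcal Q(y,\vartheta)$ be a real quadratic form. Suppose that its Hermitian extension is negative at $((\ii\omega I-A)^{-1}B,1)$ for all real $\omega$, and at $(0,1)$. The lemma states that there is a real symmetric $P$ such that $2y\tr P(Ay+B\vartheta)+\mathcal Q(y,\vartheta)$ is negative definite.

We apply it with $A=A_i$, $B=-B_i$ and $\mathcal Q=\vartheta(p_i\tr y-\vartheta)$. Clearly $\mathcal Q(0,1)=-1$. Since
\[
1+p_i\tr(sI-A_i)^{-1}B_i=(s+\theta_i)\hat H_i(s),
\]
we must check that $(\ii\omega+\theta_i)\hat H_i(\ii\omega)$ has positive real part. At $\omega=0$ it equals $\theta_i\gamma_i>0$. For $\omega\ne0$, integration by parts shows that its real part is
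\[
\int_0^\infty\Big(-H_i'(t)+\frac{\theta_i}{\omega^2}H_i''(t)\Big)(1-\cos\omega t)\,dt>0 .
\]
So $P_i$ exists. Taking $\vartheta=0$ shows that $P_iA_i+A_i\tr P_i$ is negative definite. Since the eigenvalues of $A_i$ have negative real parts, $P_i$ is positive definite. Thus (H4) holds.

\subsection{Proof of Theorem \ref{thMain}}

By \eqref{Phi}, the negative terms in \eqref{drift} are at most $-cV$. At time $0$ we have $F=u^*$, $R_j=\bar K_j(0)\iota_j^*$ and $\zeta=0$. Hence, by \eqref{init},
\[
V(0)\le\Phi(q^*)\le C|x(0)-x^*|^2 .
\]
So $V$ satisfies \eqref{gron} with $\psi=\ep'$, and
\begin{equation}\label{EV}
EV(t)\le C\Delta(t).
\end{equation}

It remains to bound $V$ from below. Let $e\equiv a-q^*$, $\hat z^*_{ij}\equiv\gamma_iu^*_{ij}=\eta_jz^*_{ij}$ and $\hat\iota_j^*\equiv\eta_j\iota_j^*$. We estimate
\[
\Sigma\equiv\sum_{i,j}r_ie_i(\hat z_{ij}-\hat z^*_{ij})
\]
in two ways. Summing first over $j$, and using \eqref{class} with $q-q^*=e+d/L$, gives
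\[
\Sigma\le-c|e|^2+C|e|(|y|+|d|).
\]
On the other hand, $r_ie_i=(h_j(a)-h_j^*)-(g_{ij}(a)-g^*_{ij})$. By \eqref{pool}, $\hat z_{\cdot j}-\hat z^*_{\cdot j}=\hat\iota_j^*-\hat\iota_j+\ep_j$. Since $h_j^*\hat\iota_j^*=g^*_{ij}\hat z^*_{ij}=0$, we get
\[
\Sigma\ge\sum_jh_j^*\hat\iota_j+\sum_{i,j}g^*_{ij}\hat z_{ij}-\sum_jh_j(a)\hat\iota_j-\sum_{i,j}g_{ij}(a)\hat z_{ij}-C|e||\ep| .
\]
By \eqref{dom}, the two subtracted sums are at most $CV$. Also $|y|^2+|d|^2\le CV$. Combining the two estimates, we obtain
\begin{equation}\label{lower}
|q-q^*|^2+\sum_jh_j^*\hat\iota_j+\sum_{i,j}g^*_{ij}\hat z_{ij}\le C(V+|\ep|^2).
\end{equation}
Now \eqref{main} follows from \eqref{EV} and Lemma \ref{lmPool}.

For \eqref{main2}, note first that $\iota_j\le\hat\iota_j$. Next, choose $t_0>0$ with $H_i\ge1/2$ on $[0,t_0]$ for all $i$. Then $U_{ij}(t)-U_{ij}(t-t_0)\le2\hat z_{ij}(t)$. So \eqref{lower} bounds the upper limit of $g^*_{ij}E[U_{ij}(t)-U_{ij}(t-t_0)]$ by $C/n$. Since
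\[
Ez_{ij}(t)=e^{-\mu_{ij}t}z_{ij}(0)+\int_0^te^{-\mu_{ij}(t-s)}\,dEU_{ij}(s),
\]
the upper limit of $g^*_{ij}Ez_{ij}(t)$ is also at most $C/n$. \qed

\subsection{Proofs of the Corollaries}

Corollary \ref{corState} follows from \eqref{main} and the next lemma, which does not require Assumption A.

\begin{lemma}\label{lmForest}
Let $x^*$ be a stationary point with $h_j^*>0$ for all $j$, whose tight edges form a forest. Then, with $\mathcal E(t)\equiv E|q(t)-q^*|^2$,
\[
E|x(t)-x^*|^2\le C\Big(\Delta(t)+\mathcal E(t)+\int_0^te^{-c(t-s)}\mathcal E(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Call a process \emph{dominated} if its second moment has a bound of this form. Domination is preserved under sums and under convolution with exponentially decaying kernels. If $\iota_j>0$, then $h_j(q)=0$. If $u_{ij}>0$, then $g_{ij}(q)\le r_i/n$. Hence $\iota_j$, and $u_{ij}$ on each edge that is not tight, are at most $C(|q-q^*|+1/n)$. So $\iota_j$ is dominated and, by \eqref{dyn}, so is $z_{ij}-z^*_{ij}$ on each edge that is not tight.

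Suppose that $z_{ij}-z^*_{ij}$ fails to be dominated on some edges. These edges form a forest, so some vertex meets exactly one of them, say $(i,j)$. That vertex cannot be the pool, because $z_{\cdot j}-z^*_{\cdot j}=-\iota_j$. If it is the class, put $Y\equiv q_i-q_i^*+z_{i\cdot}-z^*_{i\cdot}$. By \eqref{dyn}, $\D Y$ equals $-\mu_{ij}Y+\tl_i$ plus a dominated process. Then $Y$ is dominated, and hence so is $z_{ij}-z^*_{ij}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corOpt}]
With these parameters, the function $f$ in Lemma \ref{lmStat} is the cost rate at $(q(z),z)$. Under any policy, let $\bar q$ and $\bar z$ be the expected time averages over $[0,T]$. The expected number in system is bounded in time, so flow balance gives $\bar q=q(\bar z)+o(1)$ as $T\to\infty$. The expected average cost is therefore
\[
f(\bar z)+\sum_i\frac{\mathsf c_i}T\int_0^TE(q_i-\bar q_i)^2\,dt+o(1)\ \ge\ f(z^*)+o(1).
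\]
Under FQR, the integral term is at most $C/n+o(1)$ by \eqref{main}. By \eqref{expand}, \eqref{main} and \eqref{main2}, we also have $f(\bar z)-f(z^*)\le C/n+o(1)$.
\end{proof}

\section{Networks Without Abandonment}\label{secNoAb}

\begin{proof}[Proof of Theorem \ref{thNoAb}]
Let $q^*\equiv0$, $\iota_j^*\equiv m_j-z^*_{\cdot j}$ and $\rho\equiv\frac12\min_i\mu_i$. We apply Theorem \ref{thDrift} with
\[
F_{ij}\equiv(\mu_i-\rho)z_{ij}+\rho z^*_{ij},\qquad R_j\equiv\rho\iota_j^*,\qquad w_i\equiv q_i+z_{i\cdot}-z^*_{i\cdot},
\]
and with the scalars $A_i\equiv B_i\equiv-\mu_i$, $b_i\equiv1$, $p_i\equiv1-\rho/\mu_i$ and $P_i\equiv p_i/(2\mu_i)$. Then $y_i(q)=-\mu_i(z_{i\cdot}-z^*_{i\cdot})$, from which (H3) is immediate. Condition (H1) holds with $F^\circ_{ij}\equiv\rho\mu_iz_{ij}$ and $R^\circ\equiv0$. Condition (H2) holds with $k_j\equiv\rho$ and $\ep'\equiv0$. The form in (H4) is $-p_i(y-\vartheta)^2-(1-p_i)\vartheta^2$, which is negative definite. Hence
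\[
\D V\le-c\Big(\sum_{i,j}z_{ij}g_{ij}(a)+\sum_j\iota_jh_j(a)+|y|^2+|d|^2\Big)+\frac Cn .
\]

Next let $W\equiv\sum_ir_iw_i^2/(2\mu_i)$. Since $w_i=a_i-y_i/\mu_i$ and $\D w_i=y_i(q)$,
\[
\D W\le-\sum_ir_ia_i(z_{i\cdot}-z^*_{i\cdot})+C\big(|y|^2+|d|^2+1/n\big).
\]
Substituting $r_ia_i=h_j(a)-g_{ij}(a)$, we see that the first term on the right equals
\[
\sum_jh_j(a)(\iota_j-\iota_j^*)+\sum_{i,j}g_{ij}(a)(z_{ij}-z^*_{ij})\le\sum_j\iota_jh_j(a)+\sum_{i,j}z_{ij}g_{ij}(a)-\ep\sum_jh_j(a).
\]
So, for a sufficiently large constant $C'$,
\[
\D(C'V+W)\le-\ep\sum_jh_j(a)-|y|^2-|d|^2+C/n .
\]
Since $C'V+W\ge0$, the long-run average of $E[\ep\sum_jh_j(a)+|y|^2+|d|^2]$ is at most $C/n$. Both conclusions follow, because $0\le r_iq_i\le h_j(a)+r_i|d_i|/L$ for $i\sim j$, and $|y_i(q)|\le C(|y|+|d|)$.
\end{proof}

\section{Instability}\label{secUnstable}

As in \cite{SY13}, we look for an unstable mode of the linear dynamics that hold while the queues keep their ratios. In this section $\tl\equiv0$.

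\subsection{A Test Along Paths}

Consider a simple path between two classes in any graph. Number its classes $0,\dots,\ell$ and its pools $1,\dots,\ell$, so that pool $k$ joins classes $k-1$ and $k$. Define
\[
\nu_0(s)\equiv1\quad\text{and}\quad\nu_k(s)\equiv\nu_{k-1}(s)\,\frac{s+\mu_{k-1,k}}{s+\mu_{k,k}},\qquad1\le k\le\ell .
\]

\begin{theorem}[instability]\label{thUnstable}
Suppose that $\operatorname{Re}\nu_\ell(\ii\omega)<0$ for some path and some $\omega>0$. Then there are $\lm,m,\theta,r,\kappa$, for which every pool is saturated, and a stationary point $x^*$ with the following properties.
\begin{enumerate}
\item[(a)] Fluid solutions starting arbitrarily close to $x^*$ leave a fixed neighborhood of $x^*$.
\item[(b)] For all large $n$, $\limsup_{t\to\infty}E|q(t)-q^*|^2\ge c/\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the parameters.} We first choose $\theta$ and $r$ so that
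\[
\chi(s)\equiv\sum_{k=0}^\ell\nu_k(s)\,\frac{s+\theta_k}{r_k}
\]
has a zero in the open right half-plane. Choose $s_0$ in that half-plane so close to $\ii\omega$ that $|\arg(-\nu_\ell(s_0))|<\arg s_0$. As $\theta$ ranges over $(0,\infty)$, $\arg(s_0+\theta)$ takes all values in $(0,\arg s_0)$. So we can choose $\theta_0,\theta_\ell$, and then $r_0,r_\ell$, to make the first and last terms of $\chi$ cancel at $s_0$. The sum of those two terms is analytic in the half-plane and positive on the positive axis. Give all other classes $\theta_i=1$ and sufficiently large $r_i$. By Hurwitz's theorem, $\chi$ then has a zero $s_*$ with $\operatorname{Re}s_*>0$. We now write $\nu_k$ for $\nu_k(s_*)$.

Let all $m_j=1$. On the edges of the path put $z^*_{ij}=1/2$ and $\kappa_{ij}=0$. For each pool off the path, choose one edge and put $z^*_{ij}=1$ and $\kappa_{ij}=0$. On all other edges put $z^*_{ij}=0$ and $\kappa_{ij}=1$. Finally let $q_i^*=h^*/r_i$ and $\lm_i=\theta_iq_i^*+u^*_{i\cdot}$, for a constant $h^*>0$. Then $x^*$ is a stationary point with $h_j^*=h^*$ and $g^*=\kappa$, so its tight edges form a forest. Since $\theta_iq_i^0\ge\lm_i-\sum_j\bar\mu_j$, every pool is saturated if $h^*$ is large.

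\emph{Step 2: the local dynamics.} Let $\BB$ be the open ball of a small radius $\delta$ about $x^*$, and let $\tau$ be the exit time from $\BB$. In $\BB$ all pools are full, and admissions occur only on tight edges. Call a state \emph{clean} if $z$ vanishes on the other edges. A clean state remains clean until time $\tau$.

For the classes on the path, put $\psi_k\equiv r_k(q_k-q_k^*)$. Let $\bar\psi$ be their average with weights proportional to $1/r_k$, and define
\[
G\equiv\sum_k(\psi_k-\bar\psi)^2/r_k\quad\text{and}\quad\osc\equiv\max_k\psi_k-\min_k\psi_k .
\]
In $\BB$ we have $\D G=2\sum_k(\psi_k-\bar\psi)(u^*_{k\cdot}-u_{k\cdot})+O(\delta\osc)+O(1/n)$. A pool off the path contributes $O(\delta\osc)$ to this sum. Pool $k$ on the path admits customers at total rate $u^*_{\cdot k}+O(\delta)$, all from the class with the larger $\psi$ when the two values differ. Its contribution is therefore at most $-(\min_{i,j}\mu_{ij})|\psi_k-\psi_{k-1}|+O(\delta\osc)$. So, for small $\delta$,
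\begin{equation}\label{G}
\D G\le-c\osc+C/n\le-c'G+C/n\quad\text{in }\BB .
\end{equation}

Next put $\xi\equiv\sum_k\nu_k(q_k-q_k^*+z_{k\cdot}-z^*_{k\cdot})$. By \eqref{dyn},
\[
\D\xi-s_*\xi=-\sum_k\nu_k\,\frac{s_*+\theta_k}{r_k}\,\psi_k-\sum_{k,j}\nu_k(s_*+\mu_{kj})(z_{kj}-z^*_{kj}).
\]
At clean states in $\BB$ the last sum vanishes. Indeed, pools off the path have no deviation. A pool on the path has two deviations that sum to zero, and their coefficients are equal by the definition of $\nu_k$. Since $\chi(s_*)=0$, we may replace $\psi_k$ by $\psi_k-\bar\psi$ in the first sum. Hence
\begin{equation}\label{xi}
|\D\xi-s_*\xi|\le C\osc\quad\text{at clean states in }\BB .
\end{equation}

Some pool on the path has two different rates. Moving an arbitrarily small amount of its capacity from one of its two classes to the other turns $x^*$ into a clean state with $G=0$ and $\xi\ne0$. For a fluid solution starting there, \eqref{G} and \eqref{xi} give $G=0$ and $\xi(t)=e^{s_*t}\xi(0)$ until time $\tau$. This proves (a).

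\emph{Step 3: escape in logarithmic time.} Let $T\equiv C_2\log n$, for a large constant $C_2$. We claim that $P(\tau\le2T)\ge c$ for large $n$, uniformly over the starting state and the history before it.

By \eqref{G}, $E[G(T);\tau>T]\le C/n$. The probability that some service initially in progress lasts beyond $T$ is $o(1)$. So, with probability $1-o(1)$, either $\tau\le T$, or the state at time $T$ is clean with $G\le n^{-3/4}$. It suffices to show that $P(\tau\le T)\ge c$ from a state of the latter kind in $\BB$. We may assume that $P(\tau>1)\ge1/2$, since otherwise there is nothing to prove.

Write
\[
e^{-s_*(T\wedge\tau)}\xi(T\wedge\tau)=\xi(0)+\mathcal M+\mathcal R,
\]
where $\mathcal M$ is the terminal value of the martingale part. By \eqref{xi} and \eqref{G},
\[
E|\mathcal R|\le CE\int_0^{T\wedge\tau}\osc\,dt\le C(n^{-3/4}+T/n)=o(n^{-1/2}).
\]
Each class-$0$ arrival changes $\xi$ by $1/n$, so $E|\mathcal M|^2\ge c/n$. The martingale has jumps at most $C/n$ and predictable quadratic variation at most $C/n$, so $E|\mathcal M|^4\le C/n^2$ by Burkholder's inequality. With $\varsigma\equiv|\xi(0)|^2+1/n$, it follows that $E|\xi(0)+\mathcal M|^2\ge c\varsigma$ and $E|\xi(0)+\mathcal M|^4\le C\varsigma^2$. By the Paley--Zygmund inequality, $|\xi(0)+\mathcal M|\ge cn^{-1/2}$ with probability at least $c$. On the event $\{\tau>T\}$, however,
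\[
|\xi(0)+\mathcal M+\mathcal R|\le Ce^{-T\operatorname{Re}s_*}=o(n^{-1/2}).
\]
This proves the claim.

\emph{Step 4: conclusion.} To pass from outside $\BB$ to within $\delta/2$ of $x^*$, the process must make at least $cn$ jumps inside $\BB$, where the jump rate is at most $Cn$. With probability at least $1/2$, this takes at least a fixed positive time. So, in every interval of length $2T+1$, the expected time spent at distance at least $\delta/2$ from $x^*$ is at least $c$. Hence $\limsup_{t\to\infty}E|x(t)-x^*|^2\ge c/\log n$. Lemma \ref{lmForest} now gives (b).
\end{proof}

\subsection{Proof of Theorem \ref{thTree}}

Suppose that (i) holds. Order-equivalent rates are layered too, so Assumption A holds whenever every pool is saturated. By Lemma \ref{lmSat}, $h_j^*>0$ for all $j$. Corollary \ref{corState} then gives (ii) and (iii).

Suppose that (i) fails. On a tree, the equations \eqref{layer} always have an integer solution. We may add any integer to all the $\alpha_i$ if we subtract it from all the $\beta_j$. So, at some threshold $\mu^{(k)}$, two of the $\alpha_i$ differ by at least $2$. Classes that share a pool have labels differing by at most $1$. Hence there is a path whose end classes have labels differing by exactly $2$.

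Multiply all rates above $\mu^{(k)}$ by a constant $M>1$, which preserves their order. At $s=\ii\sqrt M$, as $M\to\infty$, the argument of $s+\mu_{ij}$ tends to $0$ for the multiplied rates and to $\pi/2$ for the others. By \eqref{layer}, the numbers of multiplied rates in the numerator and in the denominator of $\nu_\ell$ differ by exactly $2$. So the argument of $\nu_\ell(\ii\sqrt M)$ tends to $\pm\pi$, and Theorem \ref{thUnstable} applies for large $M$. Since $q^*$ is unique on a tree, both (ii) and (iii) fail in the manner stated. \qed

\begin{remark}[chains of helping pools]\label{rmChain}
Suppose that each pool $k=1,\dots,\ell$ serves its own class $k$ at rate $1$ and helps class $k-1$ at rate $\mu<1$. Then $\nu_\ell(s)=((s+\mu)/(s+1))^\ell$, and its phase on the imaginary axis reaches $\ell\arcsin((1-\mu)/(1+\mu))$. For $\mu=0.8$, the value in the numerical example of \cite{PW11}, Theorem \ref{thUnstable} applies when $\ell\ge15$. For $\mu=1/6$, it already applies with three classes and two pools.

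The chain with $\ell=2$ and $\mu=0.8$ is not layered, but it is reducible. We can take
\[
H_0=e^{-t/2},\qquad H_1=0.6e^{-t/2}+0.4e^{-t},\qquad H_2=0.36e^{-t/2}+(0.64-0.08t)e^{-t}.
\]
Indeed, $H_2''=0.09e^{-t/2}+(0.8-0.08t)e^{-t}$ is positive, and $-H_2''/H_2'\to1/2$, so that \eqref{classC} holds. Condition \eqref{red} holds with $K_1=0.3e^{-t/2}$ and $K_2=0.18e^{-t/2}-0.08e^{-t}$. Thus Theorem \ref{thMain} applies to this chain whenever pool $2$ is saturated.
\end{remark}

\section{Conclusions and Further Research}\label{secCon}

The long-run properties of queue-ratio control in the X model extend to networks of any size under Assumption A, and in particular to all networks with class-dependent service rates. For overloaded trees, layering is exactly the ordering property that guarantees them.

Three questions remain open. First, Theorem \ref{thTree} is exact for orderings of the rates, not for their numerical values. We do not know what happens for fixed rates that are not reducible but do not satisfy the hypothesis of Theorem \ref{thUnstable}. Second, on a graph with cycles, reducibility forces the product form $\mu_{ij}=\eta_j/\gamma_i$. It therefore excludes inefficient sharing in both directions between two pools. Third, the lower bound $c/\log n$ shows that excursions of order $n$ recur within logarithmic time, but it does not show that they occupy a fraction of time bounded away from zero.

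\end{document}
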